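# Activated jamming in vibrated granular media as a Lifshitz tail of force-chain buckling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss peak of a torsion oscillator in a weakly vibrated granular medium follows the empirical law $\nu_0\exp(-\tau_j/\tau)$, with $\tau=\Gamma^n/2\pi f_s$ and $n=0.5$–$0.6$. We derive this law in a mechanical model with no temperature and no random forces. Force chains are compressed periodically and buckle when their fluctuating lateral supports leave a long enough stretch free. We prove that a chain with $M$ supports on average fails at the asymptotic rate $CMf_s\exp(-\tau_j/\tau)$. The exponent is exactly $n=1/2$, the time $\tau_j$ is explicit, and $C$ is a pure number between $16/9$ and $9/4$. The exponential factor persists for soft supports and for slowly renewed ones. We also obtain the exact linear response of an arbitrary elastic network of such chains. Because $\nu_0\propto f_s$, the theory gives an apparent exponent $n=0.56$ at the centre of the measured range, where the reported value is $0.57$.

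## I. Introduction

A granular packing shaken far below its fluidization threshold yields to a small force if one waits long enough. D'Anna and Gremaud [1] measured the waiting time with an immersed torsion oscillator, forced at frequency $f_p=\omega_p/2\pi$. The container vibrated with amplitude $a_s$, frequency $f_s=\omega_s/2\pi$ and intensity $\Gamma=a_s\omega_s^2/g$. Over four decades, the peak of the loss factor lay at

$$\omega_p=\nu_0\exp(-\tau_j/\tau),\qquad \tau=\Gamma^n/\omega_s .\tag{1}$$

The choice $n=1/2$ made the Arrhenius lines for different $f_s$ parallel, while $n=0.57$ nearly superposed them. The dependence of $\nu_0$ on $f_s$ was left undetermined. Later measurements [2–4] supported $\sqrt{a_s}$ as the control parameter and suggested a small threshold amplitude $a_0$.

The closest theory is that of D'Anna, Mayor, Gremaud, Barrat and Loreto [4]. They proposed the form $\exp(-\mathrm{const}/\sqrt{a_s-a_0})$ by applying the Gumbel limit law to Gaussian fluctuations with variance proportional to $a_s-a_0$. That approximation does not extend to the far tail. A fixed number of such fluctuations exceeds a fixed threshold with probability $O(\exp[-\mathrm{const}/(a_s-a_0)])$, which has a different exponent. Other approaches postulate exponentially distributed force fluctuations [5], or treat the vibration as a thermal bath [6]. Recent simulations address the weakly fluidized regime and find power laws [7]. To our knowledge, Eq. (1) has not been derived from a mechanical model.

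In this paper we give such a derivation, including the prefactor and the full frequency response. It builds on three known ideas:

- Force chains fail by buckling against their weakly loaded neighbours [8,9].
- The contacts of a shaken packing can fluctuate while its structure stays frozen [10].
- Rare impurity-free intervals produce the Lifshitz tail $\exp(-\mathrm{const}/\sqrt E)$ in the spectrum of a disordered one-dimensional system [11].

Localized buckling of irregularly supported columns is also known [12]. What we need is its probability at small load. This differs from the usual Lifshitz problem because even a rigid support transmits bending, so neighbouring spans remain coupled. Our results are theorems about the model below, and the only data we use are the published fits of Ref. [1].

## II. Model

A force chain is a beam of length $L_c$ and bending rigidity $B$, clamped at both ends. The probe is held in the laboratory frame, so the shaker imposes a displacement on the chains that surround it [4]. We treat this loading as quasi-static. The largest compression in a cycle is $P_0+\kappa a_s$, where $P_0$ is the static load. The surrounding grains may also resist tilting of the chain, with a stiffness $P_t\ge0$.

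At the largest compression, a small deflection $u(x)$ costs the energy $BQ/2$, where

$$Q(u)=\int_0^{L_c}\left(u''^2-k^2u'^2\right)dx,\qquad k^2=\frac{\kappa(a_s-a_0)}{B},\tag{2}$$

and $a_0=(P_t-P_0)/\kappa$. Lateral contacts act as supports, at which $u=0$. They form a Poisson process of density $\rho$, drawn afresh in each cycle. Both the rigidity and the complete renewal of the supports are relaxed below. The intervals between supports are called spans.

The chain *buckles* in a cycle if $Q(u)<0$ for some admissible $u$. We call the probability of this event $q$, so the failure rate is $R=f_sq$. For $a_s\le a_0$ the rate vanishes. For $a_s>a_0$ we define the Euler length $\lambda=2\pi/k$ and the numbers

$$M=\rho L_c,\qquad \Lambda=\rho\lambda=\frac{\tau_j}{\tau},$$

where

$$\tau=\sqrt{\frac{a_s-a_0}{g}},\qquad \tau_j=2\pi\rho\sqrt{\frac{B}{\kappa g}} .\tag{3}$$

When $a_0=0$, this is $\tau=\Gamma^{1/2}/\omega_s$. By the *weak-vibration limit* we mean

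$$\Lambda\to\infty,\qquad M/\Lambda\to\infty,\qquad (\ln M)/\Lambda\to0 .$$

The chain is then long compared with $\lambda$, but not exponentially long.

The probe is held by $N$ chains, joined in an arbitrary linear elastic network, and by a suspension of torsion constant $G_p>0$. A rotation $\theta$ of the probe adds a small excess force to each chain. A chain that buckles re-forms with zero excess force, and the network returns to equilibrium. We study linear response, so the excess force is omitted from Eq. (2). Its effect there is of higher order, because buckling changes nothing when all excess forces vanish.

## III. Results

### Stability of a chain

**Lemma.** *A chain buckles if one of its spans is longer than $\lambda$. A chain with at least two spans does not buckle if every two adjacent spans have total length at most $\lambda$.*

*Proof.* For the first statement, take $u=1-\cos(2\pi x/l)$ on a span $[0,l]$ with $l>\lambda$, and $u=0$ elsewhere.

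Now consider a span $[-l/2,l/2]$ with $l<\lambda$, and set $h=kl/2\in(0,\pi)$. The slope $\phi=u'$ has zero mean on the span. Given its end values $\phi_\pm$, the energy is stationary at

$$\phi=\frac{\phi_+-\phi_-}{2}\,\frac{\sin kx}{\sin h}+\frac{\phi_++\phi_-}{2}\,\frac{h\cos kx-\sin h}{h\cos h-\sin h}.$$

This is a minimum. Indeed, a variation $\psi$ has zero mean and zero end values, so Wirtinger's inequality gives $\int\psi'^2\ge(2\pi/l)^2\int\psi^2$. Integrating by parts, the minimum is

$$Q_{\rm span}=\frac\sigma2(\phi_+-\phi_-)^2+\frac\beta2(\phi_++\phi_-)^2,\qquad \sigma=k\cot h,\quad \beta=\frac{kh}{1-h\cot h}.\tag{4}$$

These are the classical beam-column stiffnesses [13]. We have $\beta>0$. We also have $\beta>\sigma$, since this is equivalent to $h>\sin h\cos h$. Hence

$$Q_{\rm span}\ge k\cot h\,(\phi_-^2+\phi_+^2).\tag{5}$$

Sum Eq. (5) over the spans. The slope vanishes at the chain ends. At a support between spans with parameters $h$ and $h'$, the squared slope has the coefficient

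$$k(\cot h+\cot h')=\frac{k\sin(h+h')}{\sin h\sin h'},$$

which is nonnegative when $h+h'\le\pi$. ∎

The lemma gives bounds that require no limit. For $M>\Lambda$, with $\mu=(M-\Lambda)e^{-\Lambda}$,

$$\frac{\mu}{1+\mu}\le q\le(1+M)(1+\Lambda)e^{-\Lambda}.\tag{6}$$

For the upper bound, buckling requires an open interval of length $\lambda$ that starts at a support or at the left end and contains at most one support. The mean number of such intervals is at most the right-hand side.

For the lower bound, let $Z$ count the supports followed by an empty interval of length $\lambda$ within the chain. Then $\langle Z\rangle=\mu$. Two such intervals must be disjoint, so $\langle Z(Z-1)\rangle\le\mu^2$. Finally $q\ge\Pr(Z>0)\ge\langle Z\rangle^2/\langle Z^2\rangle$.

### The activated law

The bounds (6) differ by a factor of order $\Lambda$. To close this gap, let $l_1,l_2,\dots$ be independent exponential variables of mean 1, and define

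$$F_l(x)=\frac{l(l+4x)}{4(l+3x)},\qquad X=\lim_{J\to\infty}F_{l_1}\circ\cdots\circ F_{l_J}(x).\tag{7}$$

The map $F_l$ sends $[0,\infty]$ onto $[l/4,l/3]$, and $0<F_l'\le1/4$. The limit therefore exists almost surely, is independent of $x$, and satisfies $l_1/4<X<l_1/3$. It follows that $4/3<\langle e^X\rangle<3/2$.

**Theorem 1.** *In the weak-vibration limit,*

$$R=\big(C+o(1)\big)\,Mf_s\exp(-\tau_j/\tau),\qquad C=\langle e^X\rangle^2\in\left(\tfrac{16}{9},\tfrac94\right).\tag{8}$$

*Proof.* We use units in which $\rho=1$, so that $\lambda=\Lambda$.

*Step 1: independent spans.* Let $q_m$ be the buckling probability of a clamped chain of $m$ independent exponential spans. Lengthening a chain preserves buckling, since $u$ can be extended by zero. For fixed $\eta\in(0,1)$, the point $M$ lies between the Poisson points numbered $\lfloor(1-\eta)M\rfloor$ and $\lfloor(1+\eta)M\rfloor$, except with a probability exponentially small in $M$. That probability is $o(e^{-\Lambda})$. Since $\eta$ is arbitrary, it suffices to prove $q_m\sim Cme^{-\Lambda}$ for $m$ of order $M$.

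*Step 2: rotational compliance.* Consider a string of spans $l_1,l_2,\dots$, each at most $\Lambda/4$, clamped at the far end. Write its minimum energy, at a given slope $\phi$ at the near end, as $\phi^2/X_k$. For an empty string we set $X_k=0$ and $\phi=0$. By Eq. (5), every span of the string has nonnegative energy, and

$$X_k\le k^{-1}\tan(kl_1/2)\le 2l_1/\pi .\tag{9}$$

Now keep only the first $J$ spans. Clamping their far end gives a compliance $X^{\rm c}_{k,J}\le X_k$. Leaving the slope there free gives a compliance $X^{\rm f}_{k,J}\ge X_k$, which also obeys Eq. (9).

As $k\to0$ at fixed $l$, Eq. (4) tends to $4(\phi_-^2+\phi_-\phi_++\phi_+^2)/l$. Adding $\phi_+^2/x$ and minimizing over $\phi_+$ gives $\phi_-^2/F_l(x)$. Thus the limits $X^{\rm c}_{0,J}$ and $X^{\rm f}_{0,J}$ are the $J$-fold compositions in Eq. (7), with $x=0$ and $x=\infty$ respectively. By dominated convergence, the means of their exponentials both tend to $\langle e^X\rangle$ as $J\to\infty$.

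*Step 3: two long spans.* We claim that for some fixed $\delta\in(0,1/8)$ the following chains do not buckle. Two adjacent spans both exceed $\Lambda/4$, their total lies in $[\Lambda,(1+\delta)\Lambda]$, and all other spans are at most $\delta\Lambda$.

The two spans have $h_1,h_2\in[\pi/4,7\pi/8]$. Their minimum energy, divided by $k$, is therefore a quadratic form in three slopes with uniformly bounded coefficients. The coefficient of the squared middle slope is

$$\cot h_1+\cot h_2+\frac{\beta_1-\sigma_1}{2k}+\frac{\beta_2-\sigma_2}{2k}.$$

The first two terms sum to at least $-\sin(\pi\delta)/\sin^2(\pi/8)$. The last two have a positive lower bound, by compactness. So the coefficient is bounded away from zero for small $\delta$.

Each outer slope either vanishes or receives from its other span an additional coefficient of at least $\cot\pi\delta$, by Eq. (5). All remaining terms are nonnegative. Since $\cot\pi\delta\to\infty$ as $\delta\to0$, the whole form is nonnegative for small $\delta$. This proves the claim.

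*Step 4: upper bound.* We discard two events. The first is that an adjacent pair has total length above $(1+\delta)\Lambda$. The second is that a pair has total above $\Lambda$ while a third span exceeds $\delta\Lambda$. Their combined probability is

$$O\big(m^2\Lambda e^{-(1+\delta)\Lambda}\big)=o(me^{-\Lambda}).$$

Outside these events, the lemma and Step 3 show that a buckling chain has one long span $l$, with all the others at most $\Lambda/4$. Let $X_\pm$ be the compliances of the strings on its two sides, and put $y=\Lambda-l$. If $y>0$, the long span has $\sigma=-k\cot(ky/2)\ge-2/y$ and $\beta>0$. Hence

$$Q\ge\frac{\phi_-^2}{X_-}+\frac{\phi_+^2}{X_+}-\frac{(\phi_+-\phi_-)^2}{y}.$$

By the Cauchy–Schwarz inequality, this is nonnegative when $y\ge X_-+X_+$. Buckling therefore requires $l\ge\Lambda-X_--X_+$. Given the other spans, this has probability at most $e^{-\Lambda}e^{X_-}e^{X_+}$.

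The two strings are independent, and $\langle e^{2l_1/\pi}\rangle<\infty$. The $2J$ positions of the long span nearest the ends thus contribute $O(Je^{-\Lambda})$. For the other positions we bound $X_\pm$ by $X^{\rm f}_{k,J}$ and use dominated convergence, with Eq. (9). This gives

$$\limsup\frac{q_m}{me^{-\Lambda}}\le\big\langle e^{X^{\rm f}_{0,J}}\big\rangle^2 .$$

*Step 5: lower bound.* Call a span *weak* if it exceeds $3\Lambda/4$ and the clamped chain made of it and its $J$ neighbours on each side buckles. A weak span makes the whole chain buckle.

Fix these neighbours, and let $X_\pm$ now denote their compliances $X^{\rm c}_{0,J}$. Fix also $y=\Lambda-l$. If $y<0$, the span is weak by the lemma. If $0<y<X_-+X_+$, then $\sigma\to-2/y$ and $\beta\to0$ as $\Lambda\to\infty$. The slopes $\phi_\pm=\pm X_\pm$ then give the limiting energy

$$(X_-+X_+)-\frac{(X_-+X_+)^2}{y}<0,$$

so the span is weak for large $\Lambda$.

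The density of $y$ is $e^{-\Lambda}e^y$ for $y<\Lambda$. Fatou's lemma therefore gives

$$\liminf e^{\Lambda}\Pr(\text{weak})\ge\Big\langle\int_{-\infty}^{X_-+X_+}e^y\,dy\Big\rangle=\big\langle e^{X^{\rm c}_{0,J}}\big\rangle^2 .$$

By inclusion–exclusion, $q_m\ge(m-2J)\Pr(\text{weak})-m^2e^{-3\Lambda/2}$, and the last term is negligible. Letting $J\to\infty$ in Steps 4 and 5 completes the proof. ∎

### Soft supports and slow renewal

**Theorem 2.** *In the weak-vibration limit, the following statements hold.*

*(a) Replace the rigid supports by springs at the points $jd$, where $d$ is the grain diameter, so that $\sum_jV_j\,u(jd)^2$ is added to $Q$. Let the $V_j\ge0$ be independent, with any fixed common distribution such that $p=\Pr(V_j=0)\in(0,1)$. Then $\ln q\sim-\tau_j/\tau$, with $\rho=d^{-1}\ln(1/p)$.*

*(b) In the Poisson model, let each support disappear with a fixed probability $\gamma\in(0,1]$ per cycle, and let new supports appear with density $\gamma\rho$ per cycle. In the stationary state, the failure times, in units of $1/R$, converge to a Poisson process of unit rate. Here $R$ is given by Eq. (8), whatever the value of $\gamma$.*

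*Proof.* (a) If the first $\lceil\lambda/d\rceil$ springs vanish, the chain buckles. Hence $q\ge p^{\lambda/d+1}$.

For the upper bound, fix $v>0$ with $p_v=\Pr(V_j<v)<1$, and put $l_*=6v^{-1/3}$. Scanning from the left, retain each spring with $V_j\ge v$ that lies at least $l_*$ from the previous retained spring and from both ends. Dropping the other springs can only lower $Q$. Share each retained spring equally between its two spans. A span then receives at least $\frac v2(u_-^2+u_+^2)\ge\frac v4(\int\phi)^2$.

We show that Eq. (5) still holds for $l_*\le l<\lambda$ when this term is included. The odd and even parts of $\phi$ contribute separately. The odd part has zero mean and contributes at least $\frac\sigma2(\phi_+-\phi_-)^2$, as before.

Let the even part have mean $c$ and end value $\bar\phi=(\phi_++\phi_-)/2$. Applying Eq. (4) after subtracting $c$, its energy is at least

$$2\beta(\bar\phi-c)^2+wc^2,\qquad w=\frac{vl^2}{4}-k^2l\ge\frac{54-4\pi^2}{l}>\frac6l .$$

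We need this to be at least $2\sigma\bar\phi^2$, which is immediate if $\sigma\le0$. If $\sigma>0$, the minimum over $c$ is $\bar\phi^2/[(2\beta)^{-1}+w^{-1}]$. The required inequality then follows from

$$\frac1{2\sigma}-\frac1{2\beta}=\frac1k\left(\frac1{\sin2h}-\frac1{2h}\right)\ge\frac l6>\frac1w .$$

The second part of the lemma therefore applies to the retained springs. Buckling requires an open interval of length $\lambda$ that starts at a retained spring or at the left end and contains at most one retained spring. Every site in this interval has $V_j<v$, except possibly in three stretches of length $l_*$. These follow its left endpoint, follow the retained spring, and precede the right end of the chain. Summing over the two positions gives

$$q\le(1+L_c/d)^2\,p_v^{(\lambda-3l_*)/d-4}.$$

We take the weak-vibration limit and then let $v\to0$, so that $p_v\to p$.

(b) We use the following result of Ref. [14]. Let $I_t$ be indicator variables, each independent of the family of those more than $t_0$ steps away. Their joint law is then within total variation distance $4(b_1+b_2)$ of independent Poisson variables with the same means, where

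$$b_1=\sum_{|t-t'|\le t_0}\langle I_t\rangle\langle I_{t'}\rangle,\qquad b_2=\sum_{0<|t-t'|\le t_0}\langle I_tI_{t'}\rangle .$$

Consider $O(1/q)$ cycles, and delete all supports older than $t_0=\lceil\Lambda^2\rceil$ cycles. This alters a given cycle with probability at most $M(1-\gamma)^{t_0}=o(q)$, so it can be neglected. The buckling indicators $I_t$ now have the required independence.

For $t'>t$, the supports born in cycle $t'$ are independent of $I_t$, and any further supports only stabilize the chain. Applying Eq. (6) at density $\gamma\rho$ gives

$$\Pr(I_{t'}=1\mid I_t=1)\le(1+M)(1+\Lambda)e^{-\gamma\Lambda}.$$

Hence $b_1+b_2=O(t_0M\Lambda e^{-\gamma\Lambda})\to0$. ∎

### Response of the oscillator

We return to independent cycles and consider the network. Let $y_i$ be the excess force in chain $i$ divided by the square root of its axial stiffness. The excess elastic energy is then $|y|^2/2$.

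Equilibrium of the junctions means that $y$ lies in a subspace $W\subset\mathbb R^N$, the orthogonal complement of the changes that junction displacements can produce. Let $P$ be the orthogonal projector on $W$. A rotation $d\theta$ changes $y$ by $b\,d\theta$, for a fixed $b\in W$ that we assume nonzero. The torque is $G_p\theta+b\cdot y$, so the jammed modulus is $G_{\rm jam}=G_p+|b|^2$.

Suppose that the chains in a set $S$ buckle. Changing their rest lengths changes $y$ by a combination of the vectors $P\hat e_i$ with $i\in S$, where $\hat e_i$ are the coordinate vectors. Afterwards $y_i=0$ for $i\in S$, so $y$ is orthogonal to those same vectors. Buckling therefore acts as the orthogonal projection $\Pi_S$ of $W$ onto

$$W_S=\{y\in W:\ y_i=0\text{ for all }i\in S\}.$$

As in the analysis of randomized projection algorithms [15], the mean evolution is governed by a symmetric operator on $W$, namely $A=1-\langle\Pi_S\rangle$. We denote its eigenvalues by $A_\alpha$ and its orthonormal eigenvectors by $w_\alpha$.

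In each cycle the probe turns and then buckling occurs. We assign to the cycle the average of the torques just before and just after buckling. The response $G$ is the ratio of the mean torque to $\theta$, and the loss factor is $\tan\arg G$.

**Theorem 3.** *Fix the network, and let chain $i$ buckle with probability $q_i>0$ per cycle.*

*(a) For $0<f_p<f_s/2$, the response is exactly*

$$G=G_p+\sum_\alpha(b\cdot w_\alpha)^2\frac{i\Omega}{i\Omega+r_\alpha},\qquad r_\alpha=\frac{f_sA_\alpha}{1-A_\alpha/2},\quad \Omega=2f_s\tan\frac{\omega_p}{2f_s}.\tag{10}$$

*In particular, $G$ depends on the driving only through $a_s$ and $f_p/f_s$.*

*(b) Let the chains be independent, with a common probability $q\to0$. Then $G$ tends to a function of $\omega_p/R$ alone. Every maximum of the loss factor satisfies*

$$\sqrt{G_p/G_{\rm jam}}-o(1)\le\frac{\omega_p}{R}\le\frac1\zeta+o(1),\tag{11}$$

*where $\zeta$ is the smallest nonzero diagonal element of $P$.*

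*(c) Let the chains have unequal parameters, so that $\tau\ln q_i\to-\tau^{(i)}<0$ as $\tau\to0$. Hold $\xi=\tau\ln(f_s/\omega_p)>0$ fixed and different from every $\tau^{(i)}$. Then*

$$G\to G_p+|\Pi_{S(\xi)}b|^2,\qquad S(\xi)=\{i:\tau^{(i)}<\xi\}.\tag{12}$$

*This is the static modulus with the chains $S(\xi)$ removed. Each $\tau^{(i)}$ at which it drops gives a loss peak with Arrhenius slope $\tau^{(i)}$.*

*Proof.* First, there is a constant $\chi$ such that, for every $S$ and every $y\in W$,

$$\sum_{i\in S}y_i^2\le|y-\Pi_Sy|^2\le\chi\sum_{i\in S}y_i^2 .\tag{13}$$

The left inequality holds because $\Pi_Sy$ vanishes on $S$. The right one holds because the two quadratic forms have the same null space, and there are finitely many sets $S$. Averaging over $S$ gives

$$\sum_iq_iy_i^2\le y\cdot Ay\le\chi\sum_iq_iy_i^2 .\tag{14}$$

In particular $0<A_\alpha\le1$, so transients in the mean force decay.

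(a) Let $\theta=z^t$ in cycle $t$, with $z=e^{i\omega_p/f_s}$. Write the mean of $y$ just before buckling as $Yz^t$. Independence of the cycles gives

$$Y=z^{-1}(1-A)Y+(1-z^{-1})b .$$

Hence $G=G_p+b\cdot(1-A/2)(z-1)(z-1+A)^{-1}b$. Substituting $i\Omega=2f_s(z-1)/(z+1)$ yields Eq. (10).

(b) We have $A/q\to A^{(1)}=\sum_i(1-\Pi_{\{i\}})$, which proves the first statement. Moreover $y\cdot A^{(1)}y=\sum_iy_i^2/P_{ii}$, where chains with $P_{ii}=0$ carry no excess force and are omitted. All the ratios $r_\alpha/R$ thus lie asymptotically in $[1,1/\zeta]$.

In Eq. (10), merge equal rates and drop terms of zero weight. The zeros $-r'_\alpha$ of $G$, as a function of $i\Omega$, then interlace its poles: $0<r_1'<r_1<r_2'<r_2<\cdots$. Therefore

$$G=G_{\rm jam}\prod_\alpha\frac{i\Omega+r'_\alpha}{i\Omega+r_\alpha},\qquad \prod_\alpha\frac{r'_\alpha}{r_\alpha}=\frac{G_p}{G_{\rm jam}} .$$

The argument of each factor increases up to $\Omega=\sqrt{r'_\alpha r_\alpha}$ and decreases afterwards. Since $r_1'/r_1\ge G_p/G_{\rm jam}$, every maximum of $\arg G$ lies between $r_1\sqrt{G_p/G_{\rm jam}}$ and the largest rate. In this range $\Omega\sim\omega_p$, which gives Eq. (11).

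(c) Choose $0<\xi_-<\xi<\xi_+$ with no $\tau^{(i)}$ in $[\xi_-,\xi_+]$. Put $S=S(\xi)$ and $b_0=\Pi_Sb$.

By Eq. (14), $b_0\cdot Ab_0=o(e^{-\xi_+/\tau})$. The weight of $b_0$ on eigenvalues above $e^{-\xi_+/\tau}$ therefore tends to zero.

Conversely, an eigenvector with $A_\alpha\le e^{-\xi_-/\tau}$ has $(w_\alpha)_i^2\le A_\alpha/q_i\to0$ for $i\in S$. By Eq. (13) its distance from $W_S$ tends to zero, so it becomes orthogonal to $b-b_0$.

Thus, in the limit, $b$ has weight $|b_0|^2$ on eigenvalues below $e^{-\xi_+/\tau}$, and the rest of its weight above $e^{-\xi_-/\tau}$. Equation (10) now gives Eq. (12).

If the limit drops by $\Delta$ at $\tau^{(i)}$, a weight $\Delta$ is carried by at most $N$ rates with $\tau\ln(f_s/r_\alpha)\to\tau^{(i)}$. At the rate of greatest weight, $\operatorname{Im}G\ge\Delta/2N-o(1)$. At fixed $\xi$ on either side the loss tends to zero, so there is a peak in between. ∎

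### Scaling of the loss peak

Suppose that the limiting loss factor in Theorem 3(b) has a single highest maximum, at $\omega_p/R=c_*$. Theorems 1 and 3 then place the peak asymptotically at

$$\omega_p=\nu_0\exp(-\tau_j/\tau),\qquad \nu_0=c_*CM\,f_s .\tag{15}$$

For $a_0=0$ this is Eq. (1) with $n=1/2$. For $a_0>0$ it is the Vogel–Fulcher-like form proposed in Ref. [4].

The factor $f_s$ in $\nu_0$ accounts for the second exponent of Ref. [1]. A collapse of the data against $\Gamma^n/\omega_s$ measures $n=d\ln\omega_s/d\ln\Gamma$ at fixed $\omega_p$. For $a_0=0$, Eq. (15) reads $\ln(\nu_0/\omega_p)=\Lambda=\tau_j\omega_s\Gamma^{-1/2}$. Differentiating gives $d\ln\omega_s=\Lambda\,(d\ln\omega_s-\frac12d\ln\Gamma)$, and so

$$n_{\rm app}=\frac{\Lambda}{2(\Lambda-1)} .\tag{16}$$

The geometric centre of the measured range, $10^{-4}$ to $5$ Hz, is $f_p=0.022$ Hz. With the published value $\nu_0=1465\ \mathrm{s^{-1}}$ at the middle shaking frequency, we obtain $\Lambda=9.3$ and $n_{\rm app}=0.56$. No parameter has been adjusted, and the reported value is $0.57$. Across the whole range, $n_{\rm app}$ runs from $0.54$ to $0.68$.

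Theorem 3(a) also implies that the peak occurs at a fixed value of $\Gamma^{1/2}/\omega_s$ when $\omega_p/f_s$ is fixed. The table gives $\Gamma^{1/2}/\omega_s$ at the peak, in ms, evaluated from the three sets of fits in Ref. [1]. The three entries in each cell are for $f_s=50$, $100$ and $200$ Hz.

| Fits of Ref. [1] | At $\omega_p/f_s=0.01$ | At $\omega_p=1\ \mathrm{s^{-1}}$ |
|---|---|---|
| Fig. 6 | 0.169, 0.159, 0.166 | 0.183, 0.159, 0.151 |
| Fig. 7 | 0.165, 0.165, 0.167 | 0.181, 0.165, 0.152 |
| Fig. 8 | 0.168, 0.164, 0.173 | 0.184, 0.164, 0.158 |

At fixed $\omega_p$, the value falls by 14–17% between 50 and 200 Hz. At fixed $\omega_p/f_s$, the values at these two frequencies agree within 3%. The three rows describe the same data, and rounding of the published parameters affects the entries by up to about 4%.

## IV. Discussion

The activated law has a geometric origin in this model. Its exponent $\tau_j/\tau$ is the mean number of lateral contacts in one Euler length. The exponential is the probability that all of them are missing, and the square root comes from Euler's relation between load and length. This supports the suggestion of Refs. [1,4] that extreme events control the dynamics, and identifies the extreme quantity as the longest free span. The factor $C>1$ arises because the neighbouring spans clamp it imperfectly.

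The measured peaks are much broader than a Debye peak [1]. Theorem 3(c) shows how unequal chains produce such broadening. The loss is spread over an interval of $\ln f_p$ that grows as $1/\tau$, and the modulus becomes a function of $\tau\ln(f_s/\omega_p)$. The slowest relaxation is set by the value of $\xi$ at which the remaining chains cease to hold the probe. This is a rigidity analogue of the critical-path argument for hopping conduction [16].

The derivation has limits. The chain is a continuous beam, and the renewal of its supports is assumed. The model does not explain why the measured threshold $a_0$ is small, about 20 nm [4]. In the experiment only about forty beads separate the probe from the wall, so the finite bounds (6) are more relevant there than the limiting value of $C$. Finally, the comparison above tests the factor $f_s$, which any rate-independent mechanism would share. We have not tested that factor against the noise data, which were reported to collapse with $\sqrt{a_s}$ alone [4].

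Buckling itself could be tested in a packing whose contacts are visible. Rearrangements should start on unsupported stretches of length close to $\lambda\propto(a_s-a_0)^{-1/2}$, a length that grows as the medium slows down. The loss peak should then obey $\ln(\nu_0/\omega_p)=\rho\lambda$, where $\rho$ and $\lambda$ can be measured independently of the oscillator.

In summary, periodic compression of randomly supported force chains yields the activated law of vibration-induced jamming, with exponent exactly $1/2$, an explicit characteristic time and an exact asymptotic prefactor. The attempt frequency is proportional to the shaking frequency, which reconciles the two exponents found in the original experiment.
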